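# Recognizing exodromy: products, hypercompletion, CW complexes and exit paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the stability theorem of Haine, Porta and Teyssier and settle the four questions posed in their paper. Exodromic stratified spaces are closed under finite products, with a Künneth formula, and exodromic topoi are closed under hypercompletion. Neither statement needs any further hypothesis. We determine exactly when the Künneth formula holds for topoi, and show that it can fail, as can stability under open restriction. We also give local criteria for exodromy. They imply that every CW complex stratified by unions of cells is exodromic, and they determine exactly when Lurie's exit-path simplicial set classifies constructible sheaves on all open subsets.

## 1. Introduction

### Conventions

"Topos" means ∞-topos, and $\mathcal S$ is the ∞-category of spaces. A *sheaf* on a topological space $X$ is a hypersheaf of spaces, so equivalences in $\mathrm{Sh}(X)$ are detected on stalks.

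A stratified space is a continuous map $s:X\to P$ to a poset, whose open sets are the up-sets. A stratified topos is a geometric morphism $s:\mathcal X\to\mathrm{Fun}(P,\mathcal S)$. Write $i_p:\mathcal X_p\to\mathcal X$ for the strata. An object $F$ is *constructible* if every $i_p^*F$ is locally constant.

Following [CJ, HPT], $(\mathcal X,P)$ is *exodromic* if:

- $\mathrm{Cons}_P(\mathcal X)$ is atomically generated;
- it is closed under limits and colimits in $\mathcal X$;
- $s^*$ preserves limits.

Then $\mathrm{Cons}_P(\mathcal X)\simeq\mathrm{Fun}(\Pi(\mathcal X,P),\mathcal S)$ for an idempotent complete ∞-category $\Pi(\mathcal X,P)$. A stratified space is exodromic if its sheaf topos is. It is *locally exodromic* if it has a basis of exodromic open sets.

Let $E(X,P)$, or $E(X)$, be the ∞-category presented by Lurie's exit-path simplicial set $\mathrm{Sing}(X,P)$, that is, its Joyal fibrant replacement.

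### Previous results

Extending work of MacPherson, Treumann, Lurie [HA, A.9.3] and Lejay, Porta and Teyssier [PT] proved that conically stratified spaces with locally weakly contractible strata are exodromic, with $\Pi=E$.

Building on Clausen and Jansen [CJ], the main theorem of Haine, Porta and Teyssier [HPT, Theorem 3.0.1] shows that exodromy is functorial. It also shows that exodromy is stable under coarsening, descent, and restriction to locally closed subposets, and under products of topoi *stratified by noetherian posets*. Consequently *locally conically refineable* spaces are exodromic. These are the spaces that are locally coarsenings of those in [PT].

To my knowledge these remain the strongest general results; they are the ones used in [HPT26]. The following questions are left open in [HPT].

1. Does the Künneth formula for topoi need the noetherian hypothesis (§3)? Does it hold for products of spaces (§5.1)? For spaces it was known only under extra assumptions, even for finite posets.
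2. Is exodromy preserved by hypercompletion (§2.4)? This was known for noetherian, weakly conical stratifications.
3. Is it preserved by étale, or even open, restriction (§§3, 5.2)?
4. Is $\Pi(X,P)\simeq E(X,P)$ for a coarsening of a conical stratification (§5.5)?

### New results

All posets below are arbitrary.

**Theorem A (stability).**

1. If $(X,P)$ and $(Y,Q)$ are exodromic spaces, so is $(X\times Y,P\times Q)$, and
$$\Pi(X\times Y,P\times Q)\simeq\Pi(X,P)\times\Pi(Y,Q).$$
2. For exodromic topoi $(\mathcal X,P)$ and $(\mathcal Y,Q)$, the following are equivalent:
   - (a) $(\mathcal X\otimes\mathcal Y,P\times Q)$ is exodromic;
   - (b) the restrictions to strata are jointly conservative on $\mathrm{Cons}_{P\times Q}(\mathcal X\otimes\mathcal Y)$;
   - (c) $\mathrm{Cons}_{P\times Q}(\mathcal X\otimes\mathcal Y)=\mathrm{Cons}_P(\mathcal X)\otimes\mathrm{Cons}_Q(\mathcal Y)$.

   These conditions can fail with $P=\mathbb N$ and $Q=*$.
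3. If $(\mathcal X,P)$ is exodromic, so is $(\mathcal X^{\rm hyp},P)$. The two have the same constructible objects and the same exit-path ∞-category.
4. There is a compact metrizable exodromic space with two strata that has a non-exodromic open subset.

Condition (b) is automatic for noetherian posets [HPT, §2.1], so (2) contains the Künneth formula for topoi in [HPT].

**Theorem B (recognition).** Let $(X,P)$ be any stratified space.

1. It is exodromic if and only if it satisfies:

   **(P)** For every $x\in X$ and every family $(F_i)$ of constructible sheaves, $(\prod_iF_i)_x\to\prod_i(F_i)_x$ is an equivalence.
2. It is locally exodromic if and only if all its open subsets are exodromic, if and only if it satisfies:

   **(G)** For every open $U$ and $x\in U$ there are an open $V$ with $x\in V\subset U$ and a map $\theta:F_x\to F(V)$, natural in $F\in\mathrm{Cons}_P(U)$, whose composite with $F(V)\to F_x$ is an equivalence.
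3. Every CW complex is locally exodromic for every stratification that is constant on open cells. The attaching maps are arbitrary.

In §6 we define, for every stratified space, a natural functor $\Phi_X:\mathrm{Cons}_P(X)\to\mathrm{Fun}(E(X),\mathcal S)$ with $\Phi_X(F)(x)=F_x$.

**Theorem C (exit paths).** For any stratified space, $\Phi_U$ is an equivalence for all open $U\subset X$ if and only if the following holds:

**(L)** For every open $U$ and $x\in U$ there are an open $V$ with $x\in V\subset U$ and a natural transformation from the constant functor at $x$ to the functor $E(V)\to E(U)$.

In that case $X$ is locally exodromic and $\Pi(X,P)\simeq E(X,P)$. Every locally conically refineable space satisfies (L). On the other hand, there is a CW complex with four cells, stratified by dimension, for which $\Pi(X,P)\not\simeq E(X,P)$.

This last complex is therefore not locally conically refineable. So Theorem B goes beyond that class already for finite CW complexes.

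## 2. Cited inputs

We use the following facts from [HPT]. A topos is *monodromic* if its constant sheaf functor preserves limits. Equivalently, its trivial stratification is exodromic.

**(I1)** (§§1.3, 2.4.) If $\mathcal X$ is monodromic, the subcategory $\mathrm{LC}(\mathcal X)$ of locally constant objects is closed under limits and colimits. It is equivalent to $\mathrm{Fun}(K,\mathcal S)$ for a space $K$, and it equals $\mathrm{LC}(\mathcal X^{\rm hyp})$. If $\mathcal Y$ is also monodromic, then $\mathrm{LC}(\mathcal X\otimes\mathcal Y)=\mathrm{LC}(\mathcal X)\otimes\mathrm{LC}(\mathcal Y)$.

**(I2)** (§3.1.) If the strata are monodromic, $\mathrm{Cons}_P(\mathcal X)$ is presentable and closed under colimits. If $(\mathcal X,P)$ is exodromic, its strata are monodromic and the $i_p^*$ are jointly conservative on constructible objects.

**(I3)** (§§3.2, 3.3, 5.1.) Pullback along a morphism of exodromic stratified topoi preserves limits of constructible objects. A coarsening along $R\to P$ is again exodromic, and $\Pi(\mathcal X,R)\to\Pi(\mathcal X,P)$ is the localization at the arrows inverted in $P$. For an exodromic, locally weakly contractible space $X$, inverting all arrows of $\Pi(X,P)$ gives the homotopy type of $X$.

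**(I4)** (§§1.1, A.1.) A presentable ∞-category with a jointly conservative family of atomic objects is atomically generated. An ∞-category with a conservative functor to a poset is idempotent complete.

**(I5)** (§3.1, Appendix B.) Let $S$ be closed in an open subset $O\subset P$, with inclusions $i:\mathcal X_S\to\mathcal X_O$ and $j:\mathcal X_O\to\mathcal X$. The extension $e_SF=j_!i_*F$ restricts to $F$ on $\mathcal X_S$. It is terminal on the strata in $O\setminus S$ and initial on those outside $O$. So $e_S$ preserves constructibility.

**(I6)** (§3.5.) If $\mathcal X$ and $\mathcal Y$ are exodromic, then
$$\mathcal C:=\mathrm{Cons}_P(\mathcal X)\otimes\mathrm{Cons}_Q(\mathcal Y)\simeq\mathrm{Fun}\big(\Pi(\mathcal X,P)\times\Pi(\mathcal Y,Q),\mathcal S\big)$$
is a full subcategory of the product topos $\mathcal X\otimes\mathcal Y$. It is closed under limits and colimits and consists of constructible objects. Pullback from $\mathrm{Fun}(P\times Q,\mathcal S)$ lands in $\mathcal C$ and preserves limits.

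## 3. Recognition

**Proposition 3.1.** A stratified topos $(\mathcal X,P)$ is exodromic if and only if:

- (a) its strata are monodromic;
- (b) the $i_p^*$ are jointly conservative on constructible objects;
- (c) $i_p^*\prod F_i\to\prod i_p^*F_i$ is an equivalence for every $p$ and every family of constructible objects.

*Proof.* Necessity follows from (I1)–(I3).

Assume (a)–(c). By (I1) and (I2), $\mathrm{Cons}_P(\mathcal X)$ is presentable and closed under colimits and finite limits. By (c) it is closed under products, hence under all limits. Likewise each functor
$$i_p^*:\mathrm{Cons}_P(\mathcal X)\to\mathrm{LC}(\mathcal X_p)\simeq\mathrm{Fun}(K_p,\mathcal S)$$
preserves limits and colimits. Its composite with evaluation at a point of $K_p$ is therefore corepresented by an atomic object. These objects are jointly conservative by (b), so (I4) gives atomic generation.

Finally, $i_p^*s^*$ is evaluation at $p$ followed by the constant sheaf functor of $\mathcal X_p$. It preserves limits by (a). Hence $s^*$ preserves limits by (b). ∎

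*Proof of Theorem B(1).* Necessity is (I3) applied to $\{x\}\to X$.

Assume (P). Let $x\in X_p$, and apply (P) to the extensions $e_{\{p\}}\underline{K_i}$ of constant sheaves on $X_p$. Open restriction and pushforward preserve products. We obtain $(\prod\underline{K_i})_x\simeq\prod K_i$, with the first product formed in $\mathrm{Sh}(X_p)$. So the constant sheaf functor of $X_p$ preserves products. Being left exact, it preserves limits. This proves (a) of Proposition 3.1.

Condition (b) holds because stalks detect equivalences. For (c), consider for $x\in X_p$ the maps
$$\Big(\prod F_i\Big)_x\longrightarrow\Big(\prod i_p^*F_i\Big)_x\longrightarrow\prod(F_i)_x.$$
The composite is an equivalence by (P), and the second map is one by (a) and (I3). Hence so is the first. ∎

The next two lemmas will be used again in §6.

**Lemma 3.2.** Let $(A_U)$ be a diagram of spaces indexed by the shrinking open neighbourhoods of a point, with compatible maps $g_U:A_U\to B$. Suppose that for each $U$ there are $V\subset U$ and $\theta:B\to A_V$ such that $g_V\theta\simeq\mathrm{id}$ and $\theta g_U$ is homotopic to the transition map. Then $g:\operatorname{colim}A_U\to B$ is an equivalence.

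*Proof.* The first condition gives $g$ a homotopy section. By the second, two points of $A_U$ that are connected in $B$ are connected in $A_V$. Similarly, a sphere in $A_U$ that is null-homotopic in $B$ is null-homotopic in $A_V$. So $g$ is injective on $\pi_0$ and on all homotopy groups. Having a section, it is an equivalence. ∎

**Lemma 3.3.** Let $\mathcal A$ be an ∞-category with terminal object $1$. Let
$$\mathrm{Map}(1,-)\xrightarrow{\ r\ }A'\xrightarrow{\ g\ }B$$
be transformations of functors $\mathcal A\to\mathcal S$, with $A'(1)\simeq *$. Suppose there is $\theta:B\to A'$ with $g\theta$ invertible. Then $\theta$ can be chosen so that $g\theta\simeq\mathrm{id}$ and $\theta gr\simeq r$. In particular, if $r$ is the identity, then $g$ is invertible.

*Proof.* Replace $\theta$ by $\theta(g\theta)^{-1}$. By Yoneda, the space of transformations $\mathrm{Map}(1,-)\to A'$ is contractible. ∎

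*Proof of Theorem B(2).* First suppose that $F\mapsto F_x$ is corepresented on $\mathrm{Cons}_P(U')$ by an object $h$, where $x\in U'\subset U$. The universal element of $h_x$ extends to a section of $h$ on a neighbourhood $V\subset U'$. By Yoneda, this section defines $\theta$ as in (G).

If $U'$ is exodromic, the stalk functor preserves limits and colimits by (I3), so it is corepresentable. Thus locally exodromic spaces satisfy (G).

Now assume (G). Apply Lemma 3.3 to $F(U)\to F(V)\to F_x$. Then apply Lemma 3.2 to $A_U=\prod F_i(U)$ and $B=\prod(F_i)_x$. This gives (P). Since (G) passes to open subsets, every open subset is exodromic. ∎

## 4. Monotone contractions and CW complexes

Let $x\in V\subset U$, with $U$ and $V$ open. A *contraction of $V$ to $x$ in $U$* is a map $H:V\times[0,1]\to U$ with $H(v,0)=x$ and $H(v,1)=v$. Call it

- *monotone* if every $t\mapsto sH(v,t)$ is order-preserving;
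- *strict* if $sH(v,t)=s(v)$ for all $t>0$.

Strict contractions are monotone, by continuity of $s$. These notions are modelled on Woolf's order-preserving paths [W] and Quinn's nearly stratum-preserving deformations [Q].

**Lemma 4.1.** Let $G$ be constructible for an order-preserving stratification $[0,1]\to P$. Then $G([0,1])\to G_0$ is an equivalence.

*Proof.* Write $G[a,b]$ for the sections of $G|_{[a,b]}$. By [HTT, 7.1.5.6 and 7.3.4.9],
$$G[0,b]\simeq\operatorname*{colim}_{c>b}G[0,c]\quad(b<1),\qquad G[0,b]\simeq G[0,c]\times_{G_c}G[c,b]\quad(c\le b).$$
Let $T$ be the set of $b$ such that $G[0,1]\to G[0,c]$ is an equivalence for all $c\ge b$. It contains $1$, and by the first formula it contains its infimum $b$.

Suppose $b>0$. By continuity, points near $b$ lie in strata at least as large as that of $b$. By monotonicity, some interval $[b-\varepsilon,b]$ therefore lies in one stratum. For $c$ in this interval, $G[c,b]\to G_c$ is an equivalence. The second formula gives $b-\varepsilon\in T$, a contradiction. ∎

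**Proposition 4.2.** A monotone contraction of $V$ to $x$ in $U$ yields a map $\theta$ as in (G). Hence $X$ is locally exodromic if for every $x\in U$ such a contraction exists for some $V$.

*Proof.* Let $\pi:V\times[0,1]\to V$ be the projection and put $\gamma_v=H(v,-)$. Proper base change for $\pi$ holds for arbitrary $V$ before hypercompletion [HTT, 7.3.1.11 and 7.3.4.11]. Every sheaf on $[0,1]$ is hypercomplete. So for $F\in\mathrm{Cons}_P(U)$,
$$(\pi_*H^*F)_v\simeq\Gamma([0,1],\gamma_v^*F).$$
Restriction to the two ends gives natural maps
$$\underline{F_x}\longleftarrow\pi_*H^*F\longrightarrow F|_V.$$
The left map is an equivalence on all stalks by Lemma 4.1. The monotone loop $\gamma_x$ lies in one stratum, so the right map is an equivalence on the stalk at $x$. The resulting map $\underline{F_x}\to F|_V$ is adjoint to the required $\theta$. ∎

*Proof of Theorem B(3).* The proof of [H, Proposition A.4] constructs arbitrarily small open neighbourhoods of $x$ together with deformation retractions to $x$. Each point slides radially outward in its open cell until it reaches a lower skeleton, and repeats this finitely often. It then moves to $x$ inside the open cell of $x$.

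Since $s$ is constant on open cells and continuous, $s(y)\le s(e)$ whenever $y$ lies in the closure of a cell $e$. So $s$ weakly decreases along each track. Reversing time gives a monotone contraction, and Proposition 4.2 applies. ∎

## 5. Hypercompletion and products

*Proof of Theorem A(3).* By [HPT, §2.4], the strata of $\mathcal X^{\rm hyp}$ are the $\mathcal X_p^{\rm hyp}$, and all the assertions follow once we know that $\mathrm{Cons}_P(\mathcal X^{\rm hyp})\subset\mathrm{Cons}_P(\mathcal X)$.

Let $F\in\mathrm{Cons}_P(\mathcal X^{\rm hyp})$. By (I1) and (I2), $(i_p^*F)^{\rm hyp}$ is locally constant in $\mathcal X_p$. Hence so is
$$i_p^*\tau_{\le n}F\simeq\tau_{\le n}\big((i_p^*F)^{\rm hyp}\big).$$
Thus every $\tau_{\le n}F$ lies in $\mathrm{Cons}_P(\mathcal X)$.

The inclusion $\mathrm{Cons}_P(\mathcal X)\subset\mathcal X$ preserves limits and colimits, hence truncations. Postnikov towers converge in a presheaf ∞-category. So $G=\lim_n\tau_{\le n}F$ is constructible, and $\tau_{\le n}G\simeq\tau_{\le n}F$ for all $n$. The map $F\to G$ is therefore ∞-connective. Both objects are hypercomplete, so it is an equivalence. ∎

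Now let $\mathcal X$ and $\mathcal Y$ be exodromic, put $\mathcal T=\mathcal X\otimes\mathcal Y$, and let $\mathcal C$ be as in (I6). The localizations $L_{\mathcal X}:\mathcal X\to\mathcal X$ and $L_{\mathcal Y}:\mathcal Y\to\mathcal Y$ onto the constructible objects preserve colimits. They induce commuting localizations
$$\lambda_1=L_{\mathcal X}\otimes\mathrm{id},\qquad\lambda_2=\mathrm{id}\otimes L_{\mathcal Y}$$
of $\mathcal T$, and $\lambda_1\lambda_2$ is the localization onto $\mathcal C$. Functoriality of the tensor product gives the following.

**(†)** Pullback in the first variable commutes with $\lambda_2$ and its unit. Pullback in the second variable commutes with $\lambda_1$ and its unit.

*Proof of Theorem A(1).* Take $\mathcal X=\mathrm{Sh}(X)$ and $\mathcal Y=\mathrm{Sh}(Y)$. Objects of $\mathcal T$ are presheaves $T(U,V)$ that are sheaves in each variable, and
$$(x^*\otimes y^*)T=\operatorname*{colim}_{U\ni x,\ V\ni y}T(U,V).$$
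The projections define a stratified geometric morphism $k:\mathrm{Sh}(X\times Y)\to\mathcal T$, with $k_*F(U,V)=F(U\times V)$. The counit $k^*k_*F\to F$ is an equivalence on stalks. So $k_*$ is fully faithful, and $k^*$ inverts exactly the maps inverted by all $x^*\otimes y^*$.

Let $\varphi$ be such a map. For each $x$, the map $(x^*\otimes\mathrm{id})\varphi$ in $\mathrm{Sh}(Y)$ is an equivalence on stalks, hence an equivalence. By (†), so is $(x^*\otimes\mathrm{id})\lambda_2\varphi$. But $\lambda_2\varphi$ is a map in
$$\mathrm{Sh}(X)\otimes\mathrm{Cons}_Q(Y)\simeq\mathrm{Fun}(\Pi(Y,Q),\mathrm{Sh}(X)),$$
where the functors $x^*\otimes\mathrm{id}$ are jointly conservative. So $\lambda_2\varphi$ is an equivalence.

It follows that the objects of $\mathcal C$ are local for all such $\varphi$, so they lie in the image of $k_*$. Hence $k^*|_{\mathcal C}$ is fully faithful and preserves limits and colimits. Its image consists of constructible sheaves, by (I6).

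Conversely, suppose that $F=k^*T$ is constructible. Then $(x^*\otimes\mathrm{id})T=F|_{\{x\}\times Y}$ is constructible for each $x$. By (†), $T\to\lambda_2T$ is inverted by every $x^*\otimes\mathrm{id}$, hence by $k^*$. Applying the symmetric argument to $\lambda_2T$ gives $F\simeq k^*\lambda_1\lambda_2T$.

So $k^*$ identifies $\mathcal C$ with $\mathrm{Cons}_{P\times Q}(X\times Y)$. The three conditions for exodromy and the Künneth formula now follow from (I6). ∎

For a trivially stratified, locally weakly contractible factor, a related use of a left adjoint in one variable appears in [HPT23].

*Proof of the equivalences in Theorem A(2).* The implication (c)⇒(a) is (I6), and (a)⇒(b) is (I2).

Assume (b). Suppose a map in $\mathcal T$ has constructible source and is an equivalence on all strata. Then its target is constructible, so it is an equivalence. Applying the extension (I5) for $\{p\}\times Q$, we see that the same is true in $\mathcal X_p\otimes\mathcal Y$.

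Let $F\in\mathcal T$ be constructible. Write $F_p$ and $F_{pq}$ for its restrictions to $\mathcal X_p\otimes\mathcal Y$ and $\mathcal X_p\otimes\mathcal Y_q$. By (I1),
$$F_{pq}\in\mathrm{LC}(\mathcal X_p)\otimes\mathrm{LC}(\mathcal Y_q)\simeq\mathrm{Fun}(K_p,\mathrm{LC}(\mathcal Y_q)).\tag{1}$$
By (†), the unit $F_p\to(L_{\mathcal X_p}\otimes\mathrm{id})F_p$ is an equivalence on all strata, hence an equivalence. So $F_p\in\mathrm{Fun}(K_p,\mathcal Y)$. Its values are constructible by (1). In particular $F_p\in\mathcal X_p\otimes\mathrm{Cons}_Q(\mathcal Y)$.

By (†) again, $F\to\lambda_2F$ is an equivalence on each $\mathcal X_p\otimes\mathcal Y$, hence an equivalence. By symmetry so is $F\to\lambda_1F$. Thus $F\in\mathcal C$. ∎

## 6. Lurie's simplicial model

Stratify $|\Delta^n|$ over $[n]$ by $t\mapsto\max\{i:t_i>0\}$. The $n$-simplices of $\mathrm{Sing}(X,P)$ are the stratified maps $|\Delta^n|\to X$.

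The functor $E(X)\to P$ is conservative. Indeed, an arrow over $\mathrm{id}_p$ is a composite of edges in the Kan complex $\mathrm{Sing}(X_p)$.

**Lemma 6.1.** A strict contraction of $V$ to $x$ in $U$ yields a natural transformation as in (L). Stratified simplices and locally conically refineable spaces satisfy (L).

*Proof.* Put $p=s(x)$. A strict contraction is a stratified map $V\times|\Delta^1|\to U$ over the poset map $P_{\ge p}\times[1]\to P$ given by $(q,0)\mapsto p$ and $(q,1)\mapsto q$. Since $\mathrm{Sing}$ preserves products, we obtain the required map $\mathrm{Sing}(V,P)\times\Delta^1\to\mathrm{Sing}(U,P)$.

In $|\Delta^n|$, the linear contraction of a convex neighbourhood of $x$ inside $\{s\ge s(x)\}$ is strict.

In a locally conically refineable space, $x$ has arbitrarily small neighbourhoods $V=Z\times C$ with the following properties. The space $Z$ is weakly contractible, $C$ is an open cone, $x$ lies over the cone point, and the $P$-stratification is pulled back from $C$. Then
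$$\mathrm{Sing}(V,P)=\mathrm{Sing}(Z)\times\mathrm{Sing}(C,P),$$
so $E(V)\simeq E(C)$. The radial contraction of $C$ is strict. It gives a transformation from the constant functor at $x$ to the identity of $E(V)$. ∎

**Lemma 6.2.** If $Y$ satisfies (L), then for every $G:E(Y)\to\mathcal S$ and $y\in Y$ the map
$$\operatorname*{colim}_{U\ni y}\ \lim_{E(U)}G\longrightarrow G(y)$$
is an equivalence. For $Y=|\Delta^n|$ with initial vertex $v_0$, the map $\lim_{E(Y)}G\to G(v_0)$ is itself an equivalence.

*Proof.* A transformation $\alpha$ as in (L) gives a map $\theta:G(y)\to\lim_{E(V)}G$, natural in $G\in\mathrm{Fun}(E(U),\mathcal S)$. Its component at $y$ is $G(\alpha_y)$, which is invertible because $E(U)$ is conservative over a poset. Apply Lemmas 3.3 and 3.2. For the last assertion, use the linear contraction to $v_0$ with $U=V=|\Delta^n|$ in Lemma 3.3. ∎

### The comparison functor

Let $\mathcal D$ be the category of simplices of $\mathrm{Sing}(X,P)$. By a theorem of Joyal, the first-vertex map $\mathcal D^{\rm op}\to E(X)$ is the localization at the maps that preserve the first vertex (see [C, 7.3.15] for the dual statement). We therefore identify $\mathrm{Fun}(E(X),\mathcal S)$ with the presheaves $G$ on $\mathcal D$ for which every $G(\sigma)\to G(\sigma|_{v_0})$ is an equivalence. Restriction along a localization does not change limits.

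For $F$ constructible, define
$$\Phi_X(F)(\sigma)=\Gamma(|\Delta^n|,\sigma^*F).$$
Apply Proposition 4.2 and Lemma 3.3 to the linear contraction of $|\Delta^n|$ to $v_0$. They show that this space maps by an equivalence to $F_{\sigma(v_0)}$. So $\Phi_X(F)\in\mathrm{Fun}(E(X),\mathcal S)$. The formula is natural in all stratified maps.

**Proposition 6.3.** If $X$ satisfies (L), then $\Phi=\Phi_X$ is an equivalence.

*Proof.* The inverse will be the sheafification of $U\mapsto\lim_{E(U)}G$, the formula used in the conical case in [HA, PT]. To compare the two functors coherently we use a larger site.

*Step 1: the site.* Let $\mathcal B$ be the full subcategory of stratified spaces over $X$ spanned by the open subsets of $X$ and the open subsets of all simplices $\sigma:|\Delta^n|\to X$. Give it the topology of open covers. Every object of $\mathcal B$ satisfies (L), by hypothesis and Lemma 6.1.

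Let $a$ denote hypersheafification on $\mathcal B$. It inverts exactly the maps of presheaves that are equivalences on all stalks
$$A_{Y,y}=\operatorname*{colim}_{y\in V\subset Y}A(V).$$
Restriction to $\mathrm{Open}(Y)$ preserves stalkwise equivalences. So does its left adjoint, because each stalk of a left Kan extension is a coproduct of stalks, indexed by germs of maps to $Y$. Hence restriction to $\mathrm{Open}(Y)$ commutes with hypersheafification.

Consider the functors
$$\mathcal D\xrightarrow{\ u\ }\mathcal B\xleftarrow{\ v\ }\mathrm{Open}(X).$$
We write $u^*$ and $v^*$ for restriction of presheaves, $u_*$ for right Kan extension, and $v_!$ for left Kan extension.

For a sheaf $F$ on $X$, put $\widetilde F=av_!F$. For $f:Y\to X$ in $\mathcal B$, the restriction of $\widetilde F$ to $\mathrm{Open}(Y)$ is $f^*F$. Thus $\Phi F=u^*\widetilde F$ for constructible $F$.

The comma category $u/Y$ is the category of simplices of the exit-path simplicial set of $Y$. So for $G:E(X)\to\mathcal S$ we have
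$$(u_*G)(Y)=\lim_{E(Y)}G.$$
By the last assertion of Lemma 6.2, the counit
$$u^*u_*G\to G\tag{2}$$
is an equivalence. Define $\Psi G=v^*au_*G$.

*Step 2: tight presheaves.* For $x\in X$, write $A(x)$ for the value of a presheaf $A$ on the $0$-simplex $x$. Call $A$ *tight* if $A_{Y,y}\to A(f(y))$ is an equivalence for all $f:Y\to X$ in $\mathcal B$ and all $y\in Y$.

The value $A(x)$ is itself a stalk, so $a$ changes neither these values nor tightness. Every $\widetilde F$ is tight. Every $u_*G$ is tight by Lemma 6.2.

For a map between tight presheaves, the following conditions are equivalent by the definition of tightness:

- it is an equivalence on the stalks at points of $X$;
- it is an equivalence on $0$-simplices;
- it is inverted by $a$.

*Step 3: $\Psi G$ is constructible.* Tightness gives $(\Psi G)_y\simeq G(y)$. Given $x$, choose $V$ and $\alpha$ as in (L). The map $G(x)\to\lim_{E(V)}G$ induces $\underline{G(x)}\to(\Psi G)|_V$, whose stalk at $y$ is $G(\alpha_y)$. This is invertible when $s(y)=s(x)$. So $\Psi G$ is constant on $V\cap X_{s(x)}$.

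*Step 4: $\Psi\Phi\simeq\mathrm{id}$.* Let $F$ be constructible. The unit $\widetilde F\to u_*u^*\widetilde F=u_*\Phi F$ is a map of tight presheaves. By (2) and the triangle identity, it is an equivalence on $0$-simplices. Applying $v^*a$ gives a natural equivalence $F\simeq\Psi\Phi F$.

*Step 5: $\Phi\Psi\simeq\mathrm{id}$.* Put $A=au_*G$. The counit $\widetilde{\Psi G}=av_!v^*A\to A$ is a map of tight hypersheaves, and it is an equivalence on $\mathrm{Open}(X)$. So it is an equivalence. Therefore $u^*A\simeq\Phi\Psi G$, which lies in $\mathrm{Fun}(E(X),\mathcal S)$ by Step 3.

The natural map $G\simeq u^*u_*G\to u^*A$ is thus a map of functors on $E(X)$. It is an equivalence on $0$-simplices, hence an equivalence. ∎

*Proof of Theorem C, apart from the example.* Condition (L) passes to open subsets, so it implies that every $\Phi_U$ is an equivalence.

Conversely, suppose every $\Phi_U$ is an equivalence. Given $x\in U$, choose $F$ with $\Phi_UF\simeq\mathrm{Map}_{E(U)}(x,-)$. The element $\mathrm{id}_x\in F_x$ extends to a section on some $V$. Applying $\Phi_V$ gives a point of
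$$\lim_{y\in E(V)}\mathrm{Map}_{E(U)}(x,y),$$
which is a transformation as in (L).

Under these conditions the stalk functors on each $\mathrm{Cons}_P(U)$ are corepresentable. The proof of Theorem B(2) then gives (G), so $X$ is locally exodromic. By (I4), $E(X)$ is idempotent complete, so $\Pi(X,P)\simeq E(X,P)$. Locally conically refineable spaces are covered by Lemma 6.1. ∎

For a conical refinement $R\to P$, naturality of $\Phi$ identifies $E(X,R)\to E(X,P)$ with the localization in (I3). So the specific comparison functor in [HPT, §5.5] is an equivalence.

## 7. Three counterexamples

### 7.1 The Künneth formula for topoi can fail

This example adapts the classical fact that the locale product $\mathbb Q\times\mathbb Q$ is not spatial [J, II.2.14].

Let $X\subset\ell^2$ be the dense subspace of finitely supported sequences, with the norm topology. Stratify it over $\mathbb N$ by $s(x)=\min\{n:x\in\mathbb R^n\}$. Let $Y$ be the same space, trivially stratified. In both spaces, the linear contraction of a sufficiently small ball to its centre is strict. So both are exodromic by Proposition 4.2.

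Fix $c\in\ell^2\setminus X$. For an open $U\subset X$, choose an open $\widehat U\subset\ell^2$ with $\widehat U\cap X=U$. Define
$$O(U,V)=\begin{cases}*&\text{if }\widehat U\cap(\widehat V+c)=\varnothing,\\ \varnothing&\text{otherwise.}\end{cases}$$
By density, the closure of $\widehat U$ depends only on $U$. So $O$ does not depend on the choices. In each variable, the disjointness condition is stable under open subsets and arbitrary unions. Thus $O$ is a subterminal object of $\mathrm{Sh}(X)\otimes\mathrm{Sh}(Y)$. It is not terminal, because $O(X,Y)=\varnothing$.

Let $p\in\mathbb N$ and $y\in Y$. The point $y+c$ lies outside the closed set $\mathbb R^p$. Hence $O(U,V)=*$ for some $U\supset X_p$ and some $V\ni y$. As $y$ varies these sets $V$ cover $Y$, so $O$ restricts to the terminal object of $\mathrm{Sh}(X_p)\otimes\mathrm{Sh}(Y)$.

Therefore $O$ is constructible, and $O\to1$ violates condition (b). This completes the proof of Theorem A(2). ∎

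### 7.2 An open subset need not be exodromic

We use the fact that stratum-preserving homotopy equivalences induce equivalences on constructible sheaves, and hence on their global sections [HPT23].

Let $M$ be a finite acyclic CW complex that is not contractible, such as the Poincaré sphere minus an open ball. Let $T$ be the mapping telescope of the projections
$$*\leftarrow M\leftarrow M^2\leftarrow\cdots.$$
It has a proper cellular height function $\rho:T\to[0,\infty)$ with $\rho^{-1}(n-1,n]=M^n\times(n-1,n]$. The open set $T_n=\rho^{-1}(n-1,\infty)$ has the homotopy type of $M^n$. The inclusions $T_k\subset T_n$ correspond to the projections.

Let $Y=T\cup\{\infty\}$ be the one-point compactification, and put $Y_n=T_n\cup\{\infty\}$. Let $X$ be the mapping cylinder of $\rho:Y\to[0,\infty]$, with $Y\times\{1\}$ glued to the target. It is compact and metrizable. Stratify $X$, $Y$ and $[0,\infty]$ over $[1]$, with closed stratum $\{\rho=\infty\}$.

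**$X$ is exodromic.** It deformation retracts onto $[0,\infty]\cong|\Delta^1|$, preserving strata. So every constructible sheaf on $X$ has the form $F=s^*(A\to B)$ for a map of spaces $A\to B$.

For the corresponding sheaf on $Y$, open–closed gluing gives
$$F(Y_n)\simeq A\times_{\operatorname{colim}_k\mathrm{Map}(M^k,B)}\mathrm{Map}(M^n,B)\simeq A\times_B\operatorname*{colim}_{k\ge n}\mathrm{Map}(C_{k,n},B).$$
Here $C_{k,n}$ is the mapping cone of $M^k\to M^n$. It is acyclic. It is also simply connected, because the projection is surjective on $\pi_1$. So it is contractible, and $F(Y_n)\to F_\infty=A$ is an equivalence. The same computation with $M$ replaced by a point applies to $(n-1,\infty]$.

A point $z=(\infty,t)$ of $X$ has a neighbourhood basis consisting of the images $N$ of the sets $Y_n\times J$. Here $J\ni t$ is a relatively open interval that contains $1$ only if $t=1$. Each $N$ deformation retracts, preserving strata, onto $Y_n\times\{t\}$ if $t<1$, and onto $(n-1,\infty]$ if $t=1$.

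So $F(N)\to F_z$ is an equivalence for all these $N$ and all $F\in\mathrm{Cons}(X)$. This gives (P) at $z$. The open stratum is a CW complex, so (P) also holds at its points. By Theorem B(1), $X$ is exodromic.

**The open subset $Y\times[0,1)$ is not exodromic.** Let $j:T\to Y$ be the inclusion, and let $F$ be the pullback to $Y\times[0,1)$ of the constructible sheaf $j_*\underline M$. Its stalk at $z=(\infty,0)$ is $\operatorname{colim}_k\mathrm{Map}(M^k,M)$. The coordinate projections $\mathrm{pr}_1,\mathrm{pr}_2,\dots$ define a point of $\prod_{k\ge1}F_z$.

If (P) held, all these germs would extend to one neighbourhood of $z$, which contains some $Y_n\times\{0\}$. Then, for some $k>n$, the map $\mathrm{pr}_{n+1}:M^k\to M$ would factor up to homotopy through $M^n$. Restricting to the $(n+1)$st factor would make $\mathrm{id}_M$ null-homotopic. This contradiction proves Theorem A(4). ∎

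### 7.3 Lurie's model can fail for a finite CW complex

Let $A=\{1\}\cup\{e^{\pm i/n}:n\ge1\}\subset S^1$. Define $g:S^1\to[0,1)$ by $g(z)=\operatorname{dist}(z,A)/3$, using Euclidean distance. Put
$$X=[0,1]\cup_gD^2,$$
stratified by the dimension of its four cells. It is exodromic by Theorem B(3). Since $X\simeq S^2$, (I3) shows that the classifying space of $\Pi(X,P)$ is simply connected. We show that $H^1(\mathrm{Sing}(X,P);\mathbb Z)\ne0$.

**Lifting simplices.** The characteristic map $q:D^2\to X$ has countable fibres. Let $\sigma:|\Delta^n|\to X$ be a stratified simplex whose last vertex lies in the open disc. On the dense convex set $\{t_n>0\}$, it lifts uniquely to $D^2$.

At any $e\in|\Delta^n|$, the cluster set of this lift is a nested intersection of nonempty compact connected sets. It lies in the countable set $q^{-1}(\sigma(e))$, so it is a single point. Hence $\sigma$ has a unique continuous lift $\tilde\sigma:|\Delta^n|\to D^2$.

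**A cocycle.** For an edge $\gamma$, put $c(\gamma)=1$ if $\gamma$ ends in the open disc and $\tilde\gamma$ starts at $1\in S^1$. Put $c(\gamma)=0$ otherwise. We check that
$$c(\sigma_{02})=c(\sigma_{01})+c(\sigma_{12})$$
for every $2$-simplex $\sigma$. All terms vanish unless the last vertex lies in the open disc. Suppose it does. There are three cases.

- If the middle vertex lies in the open disc, then $c(\sigma_{01})=c(\sigma_{02})$ and $c(\sigma_{12})=0$.
- If it is a $0$-cell, then $\tilde\sigma$ maps the edge $01$ into $A$, so it is constant on that edge. Hence $c(\sigma_{02})=c(\sigma_{12})$ and $c(\sigma_{01})=0$.
- If it lies in the open $1$-cell, then $\tilde\sigma$ maps the edge $01$ into the closure of one component of $S^1\setminus A$. No such closure contains $1$, so all three terms vanish.

The radii from $1$ and from $e^{i}$ to the centre of the disc give two edges with the same endpoints in $X$. The cocycle $c$ takes the values $1$ and $0$ on them, so it is not a coboundary. Hence $E(X,P)\not\simeq\Pi(X,P)$. This completes the proof of Theorem C. ∎
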